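\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Diam}{\mathrm{Diam}}

\begin{document}

\title[Explicit examples for the sharp diameter bound]{Explicit examples for the sharp diameter bound of stable minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Xu and Zhang that the Schoen-Yau diameter bound for stable minimal surfaces, in three dimensional manifolds with scalar curvature at least one, is strict and sharp. The examples showing sharpness are given by one elementary formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a stable minimal surface in a complete $3$-dim Riemannian manifold $(M^3,g)$ whose scalar curvature satisfies $R\geq 1$. Gromov and Lawson \cite[Theorem 10.2]{GL} proved that if the $\rho$-neighborhood of a closed curve in $\Sigma$ misses $\partial\Sigma$, and the curve is homologically nontrivial in that neighborhood, then $\rho\leq\pi$.

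For complete $\Sigma$, the radius estimate of Schoen and Yau \cite{SY} gives $\Diam(\Sigma)\leq \frac{2\sqrt6}{3}\pi$. The stable spheres in the product $\mathbb S^2(\sqrt2)\times\mathbb S^1$ only have diameter $\sqrt2\pi$, but Hu, Xu and Zhang \cite{HXZ} showed that the constant cannot be lowered.

This note gives a simpler proof of their theorem. Surfaces are connected and without boundary, and diameters are intrinsic. Stable minimal surfaces are two-sided, as is implicit in \cite{HXZ} (see Remark \ref{rem one-sided}). We write
\begin{equation}\label{constants}
\kappa=\sqrt{\frac38},\qquad D=\frac{\pi}{\kappa}=\frac{2\sqrt6}{3}\pi .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{HXZ}}]\label{thm main}
If $(M^3,g)$ is complete with $R(g)\geq1$, then every complete stable minimal surface $\Sigma$ in $M$ satisfies
\begin{equation}\label{main ineq}
\Diam(\Sigma)<\frac{2\sqrt6}{3}\pi .
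\end{equation}

Moreover, for $k\in\mathbb Z^+$ there are manifolds $M_k=(S^2\times S^1,g_k)$ with $R(g_k)\geq 1$, containing compact stable minimal surfaces $\Sigma_k$ with $\displaystyle\lim_{k\to\infty}\Diam(\Sigma_k)=\frac{2\sqrt6}{3}\pi$.
\end{theorem}

The inequality \eqref{main ineq} comes from a known second variation argument (see Remark \ref{rem credit}), and the difficulty of the theorem lies in the examples. In \cite{HXZ} they are obtained from a Riccati equation containing a cutoff function. The first zero of its solution is estimated by comparison, and the metric is recovered by two further integrations and a reflection.

Our contribution is to replace that construction by the formula
\begin{equation}\label{the metric}
g_k=\frac{y^2}{y^2-\epsilon^2}\,dt^2+c^2(y-\epsilon)\,d\theta^2+(y+\epsilon)\,d\phi^2,
\qquad y=\sin^{4/3}(\kappa t).
\end{equation}
Here $k^{-1}\leq t\leq D-k^{-1}$ and $\epsilon=y(k^{-1})$, the variables $\theta,\phi$ are angles, and the constant $c$ removes the cone angle at the two ends. We show that $R(g_k)\equiv1$. The slices $\{\phi=\text{const}\}$ are stable spheres, and their diameter is at least $D-2k^{-1}$ because $g_k\geq dt^2$. There is no cutoff, gluing or ODE comparison.

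For $\epsilon=0$ and $0<t<D$, formula \eqref{the metric} is the incomplete extremal metric of Gromov's torical band inequality \cite{Gro}. Richard \cite[Section 3]{Ric} explains how that inequality is related to the diameter bound.

Diameter bounds under spectral curvature conditions in higher dimensions were proved by Shen and Ye \cite{ShY}; also see \cite{Xu}. Hong and Wang \cite[Section 3]{HW} showed that the Shen-Ye constant is optimal, by attaching caps to a singular model and smoothing the junctions.

The note is organized as follows. Section \ref{sec surface} treats surfaces with $\lambda_1(-\Delta+K)\geq\frac12$, and contains both the diameter bound and the examples. The key is Lemma \ref{lem identity}, a curvature identity from which the parameter $\epsilon$ drops out. Section \ref{sec 3dim} passes to $3$-dim manifolds and proves Theorem \ref{thm main}.

\section{Eigenvalue bounds and the diameter of surfaces}\label{sec surface}

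\begin{definition}
Let $(\Sigma,h)$ be a complete surface with Gauss curvature $K$. For $V\in C^\infty(\Sigma)$, set
\[
\lambda_1(-\Delta+V)=\inf\Big\{\int_\Sigma|\nabla\varphi|^2+V\varphi^2:\ \varphi\in C_c^\infty(\Sigma),\ \int_\Sigma\varphi^2=1\Big\}.
\]
\end{definition}

We use the standard fact that the first eigenfunction of $-\Delta+V$ can be taken smooth and positive, both on a closed surface and, with Dirichlet condition, in the interior of a smooth bounded domain (see \cite[Theorem 8.38]{GT}).

\begin{lemma}\label{lem identity}
Let $\epsilon,c>0$, and let $y(t)>\epsilon$ be a smooth function on an interval. Put
\[
f=\sqrt{y-\epsilon},\qquad u=\sqrt{y+\epsilon},\qquad a=\frac{y'}{2y}.
\]
Then the metric
\begin{equation}\label{def of h}
h=ds^2+c^2f^2d\theta^2,\qquad ds=\frac{y}{fu}\,dt,
\end{equation}
satisfies
\[
\frac{\Delta u}{u}-K=2a'+3a^2 .
\]
\end{lemma}

\begin{proof}
Since $\partial_s=\frac{fu}{y}\partial_t$ and $2ff'=2uu'=y'$, we have
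\begin{equation}\label{system}
f_s=au,\qquad u_s=af .
\end{equation}
Differentiating once more gives
\begin{equation}\label{second derivatives}
\frac{f_{ss}}{f}=\frac{u^2}{y}a'+a^2,\qquad
\frac{u_{ss}}{u}=\frac{f^2}{y}a'+a^2,\qquad
\frac{f_su_s}{fu}=a^2 .
\end{equation}
As $K=-f_{ss}/f$ and $\Delta u=u_{ss}+f_su_s/f$, the sum of the three left sides is $\Delta u/u-K$. The sum of the right sides is $2a'+3a^2$, because $u^2+f^2=2y$.
\end{proof}

\begin{theorem}\label{thm surface}
A complete surface $(\Sigma,h)$ with $\lambda_1(-\Delta+K)\geq\frac12$ has $\Diam(\Sigma)<D$.

Moreover, for each $k\in\mathbb Z^+$ there are a smooth sphere $\Sigma_k=(S^2,h_k)$ and a smooth function $u_k>0$ on it such that
\begin{equation}\label{example}
-\Delta u_k+Ku_k=\tfrac12u_k,\qquad D-2k^{-1}\leq\Diam(\Sigma_k)<D .
\end{equation}
\end{theorem}

\begin{remark}\label{rem credit}
Step (1) below is not new. It is the Schoen-Yau argument \cite{SY}, written in the conformal metric used by Fischer-Colbrie \cite{FC}. The same computation appears in \cite[Lemma 2.1]{GeLi}, and the way strictness is read off from it is due to \cite{HXZ}.
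\end{remark}

\begin{proof}[Proof of Theorem \ref{thm surface}]
\textbf{Step (1)}. Suppose that $d(p,q)\geq D$ for some $p,q\in\Sigma$, and let $B$ be the closed ball of radius $D$ about $p$. Let $v>0$ be the first eigenfunction of $-\Delta+K$ on a smooth bounded domain containing $B$ (on $\Sigma$ itself, if $\Sigma$ is compact). Its eigenvalue is at least $\frac12$.

Choose $w\in C_c^\infty(\Sigma)$ equal to $\ln v$ near $B$. The metric $\tilde h=e^{2w}h$ is complete, and its curvature satisfies
\begin{equation}\label{conformal curvature}
e^{2w}\tilde K=K-\Delta w=K-\frac{\Delta v}{v}+|\nabla w|^2\geq\frac12+|\nabla w|^2\qquad\text{on }B.
\end{equation}

Let $\gamma$ be a minimizing $\tilde h$-geodesic from $p$ to $q$, parametrized by $h$-arclength $s$. Its $h$-length is at least $D$, and $\gamma([0,D])\subset B$. The $\tilde h$-arclength is $d\tilde s=e^wds$. So for $\varphi(0)=\varphi(D)=0$, the second variation of $\tilde h$-length along $\gamma|_{[0,D]}$ gives
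\[
0\leq\int\big(\varphi_{\tilde s}^2-\tilde K\varphi^2\big)\,d\tilde s
=\int_0^De^{-w}\big(\varphi_s^2-e^{2w}\tilde K\varphi^2\big)\,ds .
\]
Take $\varphi=e^{w/2}\psi$ with $\psi=\sin(\kappa s)$. By \eqref{conformal curvature} and $|\nabla w|^2\geq w_s^2$,
\begin{align}
0&\leq\int_0^D\Big[\big(\psi_s+\tfrac12w_s\psi\big)^2-\big(\tfrac12+w_s^2\big)\psi^2\Big]ds\nonumber\\
&=\int_0^D\Big(\frac43\psi_s^2-\frac12\psi^2\Big)ds-\frac1{12}\int_0^D\big(2\psi_s-3w_s\psi\big)^2ds .\label{square}
\end{align}
The first integral in \eqref{square} is zero, since $\frac43\kappa^2=\frac12$ and $\kappa D=\pi$. The second is positive, since its integrand equals $4\kappa^2$ at $s=0$. This is a contradiction.

Hence all distances in $\Sigma$ are less than $D$. Being complete and bounded, $\Sigma$ is compact. Its diameter is therefore attained, and $\Diam(\Sigma)<D$.

\textbf{Step (2)}. We apply Lemma \ref{lem identity} with
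\[
y=\sin^{4/3}(\kappa t),\qquad \epsilon=y(k^{-1}),\qquad k^{-1}<t<D-k^{-1}.
\]
Note that $k^{-1}<D/2$, so $y>\epsilon$ on this interval. Here $a=\frac23\kappa\cot(\kappa t)$, and therefore
\begin{equation}\label{constant curvature}
\frac{\Delta u}{u}-K=2a'+3a^2=\frac43\kappa^2\big(\cot^2(\kappa t)-\csc^2(\kappa t)\big)=-\frac12 .
\end{equation}

It remains to add the two poles. The function $y-\epsilon$ has simple zeros at the ends of the interval, so
\[
\{(t,x)\in(0,D)\times\mathbb R^2:\ |x|^2=y(t)-\epsilon\}
\]
is a smooth sphere of revolution, which we take as $S^2$. Away from the poles we write $x=f\cdot(\cos\theta,\sin\theta)$, and define $h_k$ by \eqref{def of h}. The function $u_k=u=\sqrt{|x|^2+2\epsilon}$ is smooth and positive on $S^2$.

Near each pole $x$ is a chart, $t$ is a smooth function of $|x|^2$, and $a\neq0$. By \eqref{system}, we have $ds^2=(au)^{-2}df^2$ there. Since $a(D-t)=-a(t)$, the function $|au|$ has the same value at both poles, and we choose $c$ to be its reciprocal:
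\[
c=\frac{1}{\sqrt{2\epsilon}\,a(k^{-1})}=\frac{\sqrt3\,\sin^{1/3}(\kappa/k)}{\cos(\kappa/k)} .
\]
Then $(au)^{-2}=c^2+|x|^2E$, where $E$ is a smooth function of $|x|^2$. Hence
\begin{equation}\label{pole}
h_k=(au)^{-2}df^2+c^2f^2d\theta^2=c^2|dx|^2+E\,(x\cdot dx)^2,
\end{equation}
which is smooth and positive definite at $x=0$. So $h_k$ is a smooth metric on $S^2$, and \eqref{constant curvature} holds everywhere by continuity.

\textbf{Step (3)}. From $f^2u^2=y^2-\epsilon^2\leq y^2$ we get $h_k\geq dt^2$. Thus the poles are at distance at least $D-2k^{-1}$. The positive eigenfunction $u_k$ is not orthogonal to the first eigenfunction, so $\lambda_1(-\Delta+K)=\frac12$ on $\Sigma_k$. Step (1) now gives $\Diam(\Sigma_k)<D$.
\end{proof}

\begin{remark}
The parallels of $\Sigma_k$ have length at most $2\pi c$, and $c\to0$ as $k\to\infty$. So $\Sigma_k$ collapses to a segment of length $D$.
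\end{remark}

\begin{remark}
Although Theorem \ref{thm main} does not need it, the same proof gives the more general \cite[Theorem 2.3]{HXZ}. That result says that for $\beta>\frac14$ and $\lambda>0$, the condition $\lambda_1(-\Delta+\beta K)\geq\lambda$ implies the strict and sharp bound $\Diam(\Sigma)<2\beta\pi/\sqrt{\lambda(4\beta-1)}$. Put $b=\beta-\frac14$, and replace \eqref{constants} by $\kappa=\sqrt{\lambda b}/\beta$ and $D=\pi/\kappa$.

In Step (1), use the eigenfunction $v$ of $-\Delta+\beta K$ and take $w=\beta^{-1}\ln v$ near $B$. Then $e^{2w}\tilde K\geq\lambda/\beta+\beta|\nabla w|^2$ on $B$, and \eqref{square} becomes
\[
0\leq\int_0^D\Big(\frac\beta b\psi_s^2-\frac\lambda\beta\psi^2\Big)ds-\frac1{4b}\int_0^D(\psi_s-2bw_s\psi)^2ds,
\]
which gives the same contradiction.

In Step (2), take $k>2/D$, $y=\sin^{\beta/b}(\kappa t)$ and $h_k=ds^2+c^2f^2u^{2-2/\beta}d\theta^2$. Now $a=\frac{\beta\kappa}{2b}\cot(\kappa t)$, and \eqref{second derivatives} gives
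\[
\frac{\Delta u}{u}-\beta K=\beta\Big(\frac{f_{ss}}f+\frac{u_{ss}}u\Big)+(2\beta-1)\frac{f_su_s}{fu}=2\beta a'+4ba^2=-\lambda .
\]
Choose $c$ so that $C=c^2u^{2-2/\beta}$ equals $(au)^{-2}$ at the poles. Then \eqref{pole} holds with $C$ in place of $c^2$, and Step (3) applies as before.
\end{remark}

\section{Stable minimal surfaces in $3$-dim manifolds}\label{sec 3dim}

The following lemma is the usual rearrangement of the stability inequality (see \cite{FS}).

\begin{lemma}\label{lem stable}
If $R(g)\geq1$, a complete stable minimal surface $\Sigma$ in $(M^3,g)$ satisfies $\lambda_1(-\Delta+K)\geq\frac12$.
\end{lemma}

\begin{proof}
Let $\nu$ be the unit normal and $A$ the second fundamental form. Since $\Sigma$ is minimal, the Gauss equation gives
\[
Rc(\nu,\nu)+|A|^2=\tfrac12R+\tfrac12|A|^2-K\geq\tfrac12-K .
\]
Insert this in the stability inequality $\int_\Sigma|\nabla\varphi|^2\geq\int_\Sigma(Rc(\nu,\nu)+|A|^2)\varphi^2$, which holds for all $\varphi\in C_c^\infty(\Sigma)$.
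\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
\textbf{Step (1)}. Lemma \ref{lem stable} and the first part of Theorem \ref{thm surface} give \eqref{main ineq}.

\textbf{Step (2)}. As in \cite{HXZ}, we use the eigenfunction as a warping function. On $S^2\times S^1$ let $g_k=h_k+u_k^2d\phi^2$, which is the metric \eqref{the metric}. The scalar curvature formula for warped products and \eqref{example} give
\[
R(g_k)=2K-2\frac{\Delta u_k}{u_k}=1 .
\]

Identify $\Sigma_k$ with $S^2\times\{0\}$. Every normal vector field along $\Sigma_k$ has the form $\varphi\,\partial_\phi$ with $\varphi\in C^\infty(\Sigma_k)$, so it is the velocity at $\tau=0$ of the graphs $\{\phi=\tau\varphi\}$. These graphs have area
\[
\int_{\Sigma_k}\sqrt{1+\tau^2u_k^2|\nabla\varphi|^2}\ \geq\ \mathrm{Area}(\Sigma_k).
\]
Hence the first variation of area vanishes and the second variation is nonnegative. That is, $\Sigma_k$ is a stable minimal surface. Finally, $\Diam(\Sigma_k)\to D$ by \eqref{example}.
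\end{proof}

\begin{remark}\label{rem one-sided}
Two-sidedness cannot be dropped. Give $\mathbb{RP}^2$ constant curvature $\frac12$, and let $\ell$ be a projective line in it. The surface $\ell\times S^1$ is totally geodesic and one-sided in the product $\mathbb{RP}^2\times S^1$, which has $R=1$. Its second variation is $\int|\nabla\varphi|^2-\frac12\varphi^2$, where $\varphi$ changes sign on going once around $\ell$. This is nonnegative because $\ell$ has length $\sqrt2\pi$. But the circle $S^1$ can be arbitrarily long.
\end{remark}

\end{document}
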